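\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\begin{document}

\begin{center}
{\Large\bf Minimal surface areas of the noncommutative AdS spacetime and Schwarzschild-AdS black hole to all orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\centerline{\bf Abstract}
\vspace{4mm}
By means of the Hamilton-Jacobi equation, we study the minimal surface area for a disk in the Moyal-deformed AdS spacetime and Schwarzschild-AdS black hole of Liu and Miao. This area was known to first order in the noncommutative parameter $h$ and in the mass. Here $h$ is treated exactly. For the pure AdS spacetime, we find the global minimum and show that it contains a nonanalytic term $h^2\log|h|$. For the black hole, we prove that the logarithmic divergence is linear in $h$ and independent of the mass. For small disks we obtain all orders in the mass and prove that the series converges. For large disks we obtain every term that does not tend to zero, including a noncommutative shift of the perimeter term and an infrared logarithm. Finally, we derive a cutoff-independent first law with an entanglement temperature in closed form. The associated inequality $T_{\rm ent}\Delta S_A<\Delta E_A$ is proved for every positive mass when $h\le 1/10$, and is shown to fail when $h$ is large and positive.

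\vspace{5mm}
\noindent{\bf PACS Number(s)}: 04.50.Kd, 04.60.-m, 11.25.Tq

\vspace{3mm}
\noindent{\bf Keywords}: Noncommutative geometry, holographic entanglement entropy, Hamilton-Jacobi equation

\tableofcontents

\section{Introduction}

The AdS/CFT correspondence~\cite{Mal} turns questions about strongly coupled fields into questions about geometry. A prominent case is the Ryu-Takayanagi (RT) formula~\cite{RT,HRT}, which gives the entanglement entropy of a boundary region as the area of a bulk minimal surface divided by $4G_N$. For a ball in the commutative Schwarzschild-AdS background, the first order in the mass gives a first law~\cite{BNTU}, and the second order has the sign required by the positivity of relative entropy~\cite{BCHM}. For large balls, the expansion begins with a volume term and an area term~\cite{LMez,GOR,largeD}.

The noncommutativity of coordinates~\cite{Sny,SW} offers a way to test how these properties depend on the structure of spacetime. It may be placed on the boundary, where it changes the divergences of the entropy of a gauge theory~\cite{FKK,KR}; see Ref.~\cite{HBM} for a recent study of quenches. It may also be placed in the bulk, as was done perturbatively for AdS$_3$ in Ref.~\cite{MRM}.

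The work closest to ours is that of Liu and Miao~\cite{LM}, who deformed the four-dimensional bulk through the Moyal product of a tetrad. For a disk of radius $l$ and a cutoff $\delta$, their result is
\begin{equation}
{\cal A}\simeq 2\pi L^2\left[\frac{l}{\delta}+\frac h2\log\frac{\delta}{2l}-1+\left(\frac18-\frac{\pi h}{64}\right)\mu\right],\qquad \mu\equiv Ml^3,\label{old}
\end{equation}
where $L$ is the AdS radius, $h$ the noncommutative parameter and $M$ the mass parameter. It holds to first order in each of $h$ and $\mu$, and we are not aware of any later result beyond this order. Several questions are thus left open.
\begin{itemize}
\item Is the area a power series in $h$, and do higher orders change the logarithmic divergence?
\item Does the expansion in the mass converge, and does it describe the true minimum?
\item What is the noncommutative correction when the disk is much larger than the thermal scale?
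\item Do the first law and the inequality that follows from relative entropy survive the deformation?
\end{itemize}

In the present work we address all four. For every real $h$ and every $M\ge0$, we show that
\begin{equation}
{\cal A}=2\pi L^2\left[\frac{l}{\delta}+\frac h2\log\frac{\delta}{2l}+F(h)+{\cal R}(h,\mu)\right]+o(1),\qquad\delta\to0,\label{main}
\end{equation}
with ${\cal R}(h,0)=0$. The function $F$ is given exactly by eq.~(\ref{Fint}). The function ${\cal R}$ is given at small $\mu$ by the convergent series~(\ref{Rseries}) and at large $\mu$ by eq.~(\ref{large}), in both cases exactly in $h$. For $h\le1/10$, it lies below its linear term at all $\mu>0$, see eq.~(\ref{bound}).

Our procedure avoids solving for the surface. We write the area as a distance in a two-dimensional metric, and enclose this distance between lower and upper bounds that come from the Hamilton-Jacobi equation. The lower bounds are calibration arguments. Both calibrations~\cite{Cal} and the Hamilton-Jacobi equation~\cite{Jan,DGT} have been applied to commutative RT surfaces before.

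The paper is arranged in the following way. Section 2 sets up the problem and solves it for the pure AdS spacetime. Section 3 treats the black hole. Section 4 deals with the first law and the entropy bound, and section 5 contains a summary.

\section{The exact minimal surface area of the noncommutative pure AdS spacetime}

We set up both backgrounds at once. The planar Schwarzschild-AdS metric is
\begin{equation}
ds^2=\frac{L^2}{z^2}\left(-fdt^2+\frac{dz^2}{f}+d\rho^2+\rho^2d\phi^2\right),\qquad f=1-Mz^3,
\end{equation}
with the horizon at $z_H=M^{-1/3}$. With $q=1/z$, it is the symmetric part of $\eta_{ab}k^a_\mu k^b_\nu$ for
\begin{equation}
k_t^a=iL\sqrt f\left(\frac{q^2}{2}\delta^a_0+\delta^a_2\right),\quad
k_\rho^a=Lq\,\delta^a_1,\quad
k_\phi^a=iL\rho\left(-\frac{q^2}{2}\delta^a_0+\delta^a_2\right),\quad
k_z^a=\frac{Lq}{\sqrt f}\,\delta^a_3,
\end{equation}
where the nonzero entries of $\eta_{ab}$ are $\eta_{11}=\eta_{33}=1$, $\eta_{02}=1+i$ and $\eta_{20}=1-i$. At $f=1$ this is the tetrad of Ref.~\cite{LM}. As in that reference, we impose $[\hat q,\hat\rho]=ih$ and replace the product of tetrads by the Moyal product,
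$*=\exp[\frac{ih}{2}(\overleftarrow{\partial_q}\overrightarrow{\partial_\rho}-\overleftarrow{\partial_\rho}\overrightarrow{\partial_q})]$.
The only products that are deformed are of the types
\begin{equation}
a(q)*\big(\rho\, b(q)\big)=\rho ab+\frac{ih}{2}a'b,\qquad (\rho q^2)*\rho=\rho^2q^2+ih\rho q,
\end{equation}
and their reverses, for which $h\to-h$. Hence the Moyal series terminates, and the line element
\begin{equation}
d\bar s^2=L^2\left[-fq^2dt^2+hq\,\partial_q\big(q\sqrt f\big)\,dt\,d\phi\right]+\frac{L^2}{z^2}\left[\frac{dz^2}{f}+d\rho^2+\rho(\rho-hz)\,d\phi^2\right]\label{metric}
\end{equation}
is exact in $h$.\footnote{Deformed metrics are known to depend on the tetrad~\cite{LM,JKP}. Here, replacing $1\pm i$ by $1\pm i\beta$ with real $\beta$ preserves the commutative line element and sends $h\to\beta h$. This is a reason to allow $h$ to have either sign and any size.} Its spatial part is the one used in Ref.~\cite{LM}.

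One feature of eq.~(\ref{metric}) does not affect the area at first order. For $h>0$, the $\phi$ circle has zero length at $\rho=hz$ and is timelike for $0<\rho<hz$. An RT surface has to be spacelike, so we minimize in the part $\rho\ge h_+z$, $z\le z_H$ of a constant time slice, where $h_+\equiv\max(h,0)$. The surface may close on the locus $\rho=h_+z$, which we call the axis. For $h\le0$ this is the ordinary axis. The surface is anchored on the circle $\rho=l$, $z=\delta$.

A rotationally symmetric surface is generated by a curve in the $(\rho,z)$ plane. Its area is $2\pi L^2\int w\,d\ell$, where
\begin{equation}
w=\frac{\sqrt{\rho(\rho-hz)}}{z^2},\qquad d\ell^2=d\rho^2+\frac{dz^2}{f}.
\end{equation}
Let $D_M(\rho,z)$ be the infimum of $\int w\,d\ell$ over curves from the axis to $(\rho,z)$. Surfaces without the symmetry cannot do better. Indeed, for almost every $\phi$, the section of such a surface contains a curve from $(l,\delta)$ to the axis, and by the coarea formula the area is at least $L^2\int d\phi\int w\,d\ell$ taken over these sections. The minimal area is therefore\footnote{The isometry $(t,\phi)\to(-t,-\phi)$ forces the mean curvature vector of a symmetric surface at $t=0$ to lie in the $(\rho,z)$ plane. A symmetric minimal surface of the slice is thus also extremal in the spacetime, away from the axis.}
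\begin{equation}
{\cal A}=2\pi L^2D_M(l,\delta).
\end{equation}

We shall use two elementary inequalities. For a continuous, piecewise $C^1$ function $U$, write $\nabla U=(U_\rho,fU_z)$ and $|\nabla U|^2=U_\rho^2+fU_z^2$. Since $dU\le|\nabla U|\,d\ell$, every curve obeys
\begin{equation}
\int w\,d\ell\ \ge\ U_{\rm end}-U_{\rm start}+\int\big(w-|\nabla U|\big)\,d\ell.\label{lower}
\end{equation}
Since $2w|\nabla U|\le w^2+|\nabla U|^2$, a gradient line, $d(\rho,z)/d\tau=\nabla U$, obeys
\begin{equation}
\int w\,d\ell\ \le\ U_{\rm end}-U_{\rm start}-\frac12\int\big(|\nabla U|^2-w^2\big)\,d\tau.\label{upper}
\end{equation}

We introduce polar coordinates $\rho=rc$ and $z=rs$, where $c\equiv\cos\theta$ and $s\equiv\sin\theta$. Then
\begin{equation}
w=\frac Wr,\qquad W\equiv\frac{V}{s^2},\qquad V\equiv\sqrt{c^2-hsc}.
\end{equation}
The axis is at $\theta=\theta_h$ with $\cot\theta_h=h_+$, and the anchoring circle is at $\theta=\epsilon$ with $\tan\epsilon=\delta/l$.

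Now let $M=0$. The function $\int_\theta^{\theta_h}Wd\theta'$ vanishes on the axis, its gradient has norm $w$, and its gradient lines are the arcs of constant $r$. By eqs.~(\ref{lower}) and (\ref{upper}), these arcs are global minimizers for every $h$. With $x=\cot\theta'$ we get
\begin{equation}
D_0(\rho,z)=\int_\theta^{\theta_h}Wd\theta'=\int_{h_+}^{\rho/z}\sqrt{\frac{x(x-h)}{1+x^2}}\,dx=\frac\rho z+\frac h2\log\frac{z}{2\rho}+F(h)+O\!\left(\frac z\rho\right).\label{D0}
\end{equation}
In the last step we have added and subtracted $\int_0^{\rho/z}(x-h/2)(1+x^2)^{-1/2}dx$, so that
\begin{equation}
F(h)=-1+{\rm Re}\int_0^\infty\left(\sqrt{1-\frac hx}-1+\frac{h}{2x}\right)\frac{x\,dx}{\sqrt{1+x^2}}.\label{Fint}
\end{equation}

A Taylor expansion of this integrand gives a divergent integral already at order $h^2$. We use instead the Mellin-Barnes formula
\begin{equation}
\sqrt{1+v}-1-\frac v2=\int_{{\rm Re}\,\zeta=3/2}\frac{d\zeta}{2\pi i}\,\frac{\Gamma(-\zeta)\Gamma(\zeta-\frac12)}{\Gamma(-\frac12)}\,v^\zeta,
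\end{equation}
which converges absolutely for $|\arg v|\le\pi$. The $x$ integral is then a beta function, and
\begin{equation}
F(h)=-1-\frac{1}{4\pi}{\rm Re}\int_{{\rm Re}\,\zeta=3/2}\frac{d\zeta}{2\pi i}\,\Gamma(-\zeta)\,\Gamma\!\left(\zeta-\tfrac12\right)\Gamma\!\left(1-\tfrac\zeta2\right)\Gamma\!\left(\tfrac{\zeta-1}{2}\right)(-h)^\zeta.
\end{equation}
For $|h|<1$ we close the contour to the right. There are double poles at $\zeta=2j$ and simple poles at $\zeta=2j+1$, with $j\ge1$. They give
\begin{equation}
F(h)=-1+\sum_{j\ge1}\left[a_jh^{2j}\big(\log|h|+d_j\big)+b_jh^{2j+1}\right],\label{Fseries}
\end{equation}
where, with $\psi$ the digamma function,
\begin{gather}
a_j=\frac{(-1)^{j-1}\Gamma(2j-\frac12)\Gamma(j-\frac12)}{2\pi\,(2j)!\,(j-1)!},\qquad
b_j=-\frac{\Gamma(2j+\frac12)\Gamma(\frac12-j)\Gamma(j)}{4\pi\,(2j+1)!},\nonumber\\
d_j=\psi(2j-\tfrac12)-\psi(2j+1)+\tfrac12\psi(j-\tfrac12)-\tfrac12\psi(j).
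\end{gather}
Up to terms that vanish with $\delta$, the area of the pure AdS spacetime thus begins as
\begin{equation}
{\cal A}\big|_{M=0}=2\pi L^2\left[\frac l\delta+\frac h2\log\frac{\delta}{2l}-1+\frac{h^2}{8}\left(\log\frac{|h|}{8}+\frac12\right)+\frac{h^3}{16}+O(h^4\log|h|)\right].
\end{equation}

The first three terms reproduce eq.~(\ref{old}) at $\mu=0$. We see that the logarithmic divergence receives no further correction, and that the finite part is not a power series in $h$. The nonanalytic term is present for both signs of $h$, so it is not an artifact of our treatment of the timelike circles.

\section{The minimal surface area of the noncommutative Schwarzschild-AdS black hole}

We proceed in three steps, with $h$ an arbitrary fixed real number. First we isolate the divergences at any mass. Then we treat small disks, and finally large disks.

In the first step, we note that $D_M\ge D_0$ because $f\le1$. For $\delta'<\delta$, a curve ending at $(l,\delta)$ can be continued to $(l,\delta')$ at fixed $\rho$, which gives
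\begin{equation}
D_M(l,\delta')\le D_M(l,\delta)+\int_{\delta'}^{\delta}\left(\frac{l}{z^2}-\frac{h}{2z}+O(1)\right)dz.
\end{equation}
Comparison with eq.~(\ref{D0}) yields $0\le(D_M-D_0)(l,\delta')\le(D_M-D_0)(l,\delta)+O(\delta)$. Taking the upper limit in $\delta'$ and then the lower limit in $\delta$, we find that
\begin{equation}
{\cal R}(h,\mu)\equiv\lim_{\delta\to0}\,(D_M-D_0)(l,\delta)
\end{equation}
exists and is finite. By scaling, it depends on $M$ and $l$ only through $\mu$. It is nondecreasing in $\mu$, since $f$ decreases with $M$. This establishes eq.~(\ref{main}).

\medskip
In the second step, we solve the Hamilton-Jacobi equation $|\nabla\Phi|^2=w^2$ with $\Phi=0$ on the axis. With $\lambda\equiv Mr^3$, the equation reads
\begin{equation}
(r\Phi_r)^2+\Phi_\theta^2-\lambda s^3\big(s\,r\Phi_r+c\,\Phi_\theta\big)^2=W^2.
\end{equation}
We put
\begin{equation}
\Phi=D_0+\int_\theta^{\theta_h}Vu\,d\theta',\qquad u=\sum_{n\ge1}\lambda^nu_n,\qquad p\equiv\frac{r\Phi_r}{V}=\sum_{n\ge1}\lambda^np_n.
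\end{equation}
Then $\Phi_\theta=-W(1+s^2u)$, and the equation becomes
\begin{equation}
2u=\lambda s\,\big(c+cs^2u-s^3p\big)^2-s^2\big(u^2+p^2\big),\qquad p_n=\frac{3n}{V}\int_\theta^{\theta_h}Vu_n\,d\theta'.\label{rec}
\end{equation}
This fixes each $u_n$ in terms of the lower orders, with one quadrature per order. The first terms are
\begin{equation}
u_1=\frac{sc^2}{2},\qquad p_1=\frac{3\sigma}{V},\qquad u_2=\frac38s^4c^4-s^4c\,p_1-\frac12s^2p_1^2,\label{u12}
\end{equation}
where
\begin{equation}
\sigma(\theta)\equiv\frac12\int_\theta^{\theta_h}Vsc^2\,d\theta'.\label{sigma}
\end{equation}

To prove convergence, let $\kappa$ be the supremum of $V(\theta')/V(\theta)$ over $0\le\theta\le\theta'<\theta_h$. It is finite because $V$ is positive on $[0,\theta_h)$ and decreasing near $\theta_h$. Put $\xi=\theta_h-\theta$ and consider the majorant problem
\begin{equation}
2Y_\xi=\lambda\big(1+Y_\xi+3\kappa\lambda Y_\lambda\big)^2+Y_\xi^2+(3\kappa\lambda Y_\lambda)^2,\qquad Y(\lambda,0)=0.
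\end{equation}
Near the origin it can be solved for $Y_\xi$ as an analytic function of $(\lambda,Y_\lambda)$ that vanishes at $\lambda=0$. The Cauchy-Kovalevskaya theorem then gives a solution $Y=\sum_{n\ge1}\lambda^nY_n(\xi)$ that is analytic near $\lambda=\xi=0$. By induction on $n$, $Y_n$ is a polynomial of degree at most $2n-1$ with nonnegative coefficients, and
\begin{equation}
|u_n|\le Y_n'(\xi),\qquad |p_n|\le3\kappa n\,Y_n(\xi).
\end{equation}
For a small $\xi_0>0$, the degree bound gives $Y_n'(\xi)\le(\pi/2\xi_0)^{2n}Y_n'(\xi_0)$ on $[0,\pi/2]$, and the same holds for $Y_n$. Hence the series for $u$ and $p$ have a positive radius of convergence in $\lambda$, uniformly in $\theta\in[0,\theta_h]$.

It remains to show that $\Phi$ is the global minimum when $\lambda$ is small. Its gradient lines obey $d\log r/d\theta=O(\lambda)$ uniformly in $\theta$. The line through a point with small $\lambda$ therefore reaches the axis without leaving the domain of convergence, and eq.~(\ref{upper}) gives $D_M\le\Phi$.

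For the converse we must also control curves that leave this domain. Differentiating the Hamilton-Jacobi equation with respect to $M$ shows that $d(\partial_M\Phi)/d\tau=z^3\Phi_z^2/2\ge0$ along gradient lines. As $\partial_M\Phi$ vanishes on the axis, we have $\partial_M\Phi\ge0$, that is, $p\ge0$. Now fix $r_1$ with $\lambda_1=Mr_1^3$ small, and set $U(r,\theta)=\Phi(\min(r,r_1),\theta)$. For $r>r_1$, with $u$ and $p$ evaluated at $\lambda_1$,
\begin{align}
\frac{|\nabla U|^2}{w^2}&=(1+s^2u)^2(1-\lambda s^3c^2)\le(1+s^2u)^2(1-\lambda_1s^3c^2)\nonumber\\
&=1-s^4p^2(1-\lambda_1s^5)-2\lambda_1s^6c\,p\,(1+s^2u)\le1,
\end{align}
where the second line uses eq.~(\ref{rec}). Thus $|\nabla U|\le w$ everywhere outside the horizon, and eq.~(\ref{lower}) gives $D_M\ge\Phi$ for $r\le r_1$.

We conclude that for every $h$ there is a $\mu_0(h)>0$ such that
\begin{equation}
{\cal R}(h,\mu)=\sum_{n\ge1}C_n(h)\,\mu^n,\qquad C_n(h)=\int_0^{\theta_h}Vu_n\,d\theta,\qquad 0\le\mu<\mu_0(h).\label{Rseries}
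\end{equation}

The first coefficient, $C_1=\frac12\int_{h_+}^\infty x^2\sqrt{x^2-hx}\,(1+x^2)^{-3}dx$, is elementary. For $h\ne0$, the substitution $2x=h+|h|\cosh v$ gives
\begin{equation}
J(\zeta)\equiv\int_{h_+}^\infty\frac{dx}{(x-\zeta)\sqrt{x^2-hx}}=\frac{1}{\sqrt{\zeta^2-h\zeta}}\log\frac{h-2\zeta+2\sqrt{\zeta^2-h\zeta}}{|h|},
\end{equation}
continued from large negative $\zeta$. It satisfies $(\zeta^2-h\zeta)J'+(\zeta-h/2)J=-1$. Partial fractions give
\begin{equation}
\frac{x^2(x^2-hx)}{2(1+x^2)^3}=-\frac1{16}{\rm Re}\left[\big(i\partial_\zeta^2+\partial_\zeta+i\big)\frac{\zeta^2-h\zeta}{x-\zeta}\right]_{\zeta=i}.
\end{equation}
We divide by $\sqrt{x^2-hx}$, integrate, and eliminate the derivatives of $J$. With the principal root $\omega\equiv\sqrt{1+ih}$, the result is
\begin{equation}
C_1(h)=\frac{4+3h^2}{32(1+h^2)}-\frac{h}{64}\,{\rm Re}\left\{\frac{2+3ih}{\omega^3}\left[\frac\pi2+i\log\frac{(1+\omega)^2}{|h|}\right]\right\}.\label{C1}
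\end{equation}
Its expansion is $C_1=\frac18-\frac{\pi h}{64}-\frac{h^2}{64}+o(h^2)$, whose first two terms agree with eq.~(\ref{old}).

For the second coefficient, eq.~(\ref{u12}) and one integration by parts give
\begin{equation}
C_2(h)=\int_0^{\theta_h}\left(\frac38Vs^4c^4-\frac{3}{10}Vs^6c^2-\frac{9s^2\sigma^2}{2V}\right)d\theta=-\frac1{280}+\frac{27}{4480}\,h+o(h).\label{C2}
\end{equation}
Here we may differentiate under the integral at $h=0$, where $V=c$, $\partial_hV=-s/2$ and $\sigma=c^4/8$, because $|V-c|\le|h|$ and $\sigma/V$ is bounded. The three terms contribute $\frac1{105}-\frac{h}{210}$, $-\frac1{105}+\frac{4h}{525}$ and $-\frac1{280}+(\frac3{700}-\frac1{896})h$. The commutative second order was obtained in Ref.~\cite{BCHM}.

\medskip
In the third step, we take $\mu\to\infty$ and use units with $z_H=1$, so that $l=\mu^{1/3}$. As in the commutative case~\cite{LMez,GOR}, one expects the surface to lie along the horizon and to rise to the boundary near $\rho=l$. This motivates the functions
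\begin{gather}
H(\rho)=\int_{h_+}^\rho\sqrt{x^2-hx}\,dx,\qquad g(z)=\frac1{z^2}\sqrt{\frac{1-z^4}{1-z^3}},\nonumber\\
G(z)=\int_z^1g\,dz',\qquad K(z)=-\int_z^1\left(\frac{G}{fg}+\frac{h}{2z'^3g}\right)dz',
\end{gather}
with $H=0$ for $\rho\le h_+$. Since $w$ decreases with $z$, we have $H'\le w$, and so $D_M\ge H$ by eq.~(\ref{lower}). With $N\equiv(1-z)/z^2$, the estimates $fg\ge N$, $G=O(zN)$ and $K'=O(1/z)$ hold on $(0,1)$.

For $0\le\gamma\le1$ we define
\begin{equation}
U_\gamma=H(\rho)+\rho\,G(z)+K(z)-\gamma(1-z).
\end{equation}
Using $fg^2=z^{-4}-1$ and $2fgK'=2G+h(z^{-3}-1)$, we find for $\rho\ge h_+$ that
\begin{equation}
w^2-|\nabla U_\gamma|^2=2\gamma\rho fg-\left[2G(H'-\rho)+G^2+f(K'+\gamma)^2\right].
\end{equation}
The bracket is $O(N)$ uniformly in $\rho$. For each $\gamma>0$ there is thus a $\rho_0\ge2$ beyond which the right-hand side is at least $\gamma\rho N$ and $w\le2\rho/z^2$. Consequently,
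\begin{equation}
w-|\nabla U_\gamma|\ge\frac\gamma4(1-z),\qquad\rho\ge\rho_0.\label{slack}
\end{equation}

Take any curve from the axis to $(l,\delta)$, with $l>\rho_0$, and let $(\rho_0,z_0)$ be its last point on the line $\rho=\rho_0$. There are two cases.
\begin{itemize}
\item At some later point, $\rho(1-z)\le\gamma$. There $U_\gamma\le H+O(\gamma)\le D_M+O(\gamma)$. Applying eq.~(\ref{lower}) from that point on, we find that the whole curve has $\int w\,d\ell\ge U_\gamma(l,\delta)-O(\gamma)$.
\item At all later points, $1-z>\gamma/\rho$. Then eqs.~(\ref{lower}) and (\ref{slack}) give
\[
\int w\,d\ell\ge U_\gamma(l,\delta)+(D_0-U_\gamma)(\rho_0,z_0)+\frac{\gamma^2}{4}\log\frac{l}{\rho_0}.
\]
The middle term is bounded in $z_0$, because both functions equal $\rho_0/z_0+\frac h2\log z_0+O(1)$. For large $l$, the right-hand side therefore exceeds $U_\gamma(l,\delta)$.
\end{itemize}
As $\gamma$ is arbitrary, $D_M(l,\delta)\ge U_0(l,\delta)-o(1)$ for $l\to\infty$, uniformly in $\delta$.

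For the upper bound, we follow the curve $\rho=l-\int_\delta^z dz'/(fg)$ until $\rho=l/2$. Since $fg\ge1-z$, this happens at a depth $z_1$ with $1-z_1\le e^{-l/2}$. Along this curve, oriented towards increasing $\rho$, we have $d\ell=d\rho/z^2$ and
\begin{equation}
w\,d\ell-dU_0=\big[e(\rho,z)-e(\rho,1)\big]d\rho,\qquad e(\rho,z)\equiv-\frac{h^2}{4z^2\big(\sqrt{\rho^2-h\rho z}+\rho-hz/2\big)}.
\end{equation}
The bracket is $O(N/l)$ and $d\rho\le|dz|/N$, so the integral is $O(1/l)$. From $(l/2,z_1)$ we go to the axis at fixed $z$. This costs $H(l/2z_1)=U_0(l/2,z_1)+O(l^2e^{-l/2})$. Hence $D_M(l,\delta)\le U_0(l,\delta)+O(1/l)$.

The two bounds agree. We expand $H$ at large argument, let $\delta\to0$, and restore $z_H$. With $\Lambda\equiv l/z_H=\mu^{1/3}$, we arrive at
\begin{align}
F(h)+{\cal R}(h,\mu)={}&\frac{\Lambda^2}{2}+\left(\alpha-\frac h2\right)\Lambda+\frac h2\log(2\Lambda)-\frac{h^2}{8}\log\frac{4\Lambda}{|h|}\nonumber\\
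&+\frac{h^2}{16}-\beta_0-h\beta_1+o(1),\qquad\Lambda\to\infty,\label{large}
\end{align}
where the three constants are independent of $h$,
\begin{equation}
\alpha=-1+\int_0^1\left(g-\frac1{z^2}\right)dz,\qquad\beta_0=\int_0^1\frac{G}{fg}\,dz,\qquad\beta_1=\frac12\int_0^1\left(\frac{1}{z^3g}-\frac1z\right)dz.
\end{equation}

The terms $\Lambda^2/2$ and $\alpha\Lambda$ are the known commutative ones~\cite{LMez,GOR}. The noncommutativity leaves the thermal entropy density unchanged, but it shifts the coefficient of the perimeter term by exactly $-h/2$. The third term combines with the ultraviolet logarithm of eq.~(\ref{main}) into $\frac h2\log(\delta/z_H)$, so the horizon replaces the disk as the scale of that logarithm. The remaining logarithm of $l$ is of order $h^2$ and cannot be seen at first order.

\section{First law and entropy bound with noncommutativity}

A relation resembling the first law was found in Ref.~\cite{LM} by comparing the deformed and undeformed AdS spacetimes. Both of its sides depend on the cutoff. Here we compare the black hole with the pure AdS spacetime at the same $h$, so that all divergences cancel. By eq.~(\ref{main}), the entropy difference of the disk $A$ is
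\begin{equation}
\Delta S_A=\frac{\pi L^2}{2G_N}\,{\cal R}(h,\mu).
\end{equation}

For the energy we use the Brown-York density~\cite{BY}, $(k_0-k)/8\pi G_N$. Here $k$ and $k_0$ are the mean curvatures of the surface $z=\delta$ in the time slices with and without the mass. According to eq.~(\ref{metric}), these two surfaces are isometric, and
\begin{equation}
k=\sqrt{f(\delta)}\,k_0,\qquad k_0=\frac1L\left(2+\frac{h\delta}{2(\rho-h\delta)}\right).
\end{equation}
We multiply by the conformal factor $(L/\delta)^3$ and let $\delta\to0$ at fixed $\rho>0$. The boundary energy density is then $L^2M/8\pi G_N$ for every $h$, so that $\Delta E_A=L^2Ml^2/8G_N$. Eq.~(\ref{Rseries}) now gives the first law,
\begin{equation}
T_{\rm ent}\,\Delta S_A=\Delta E_A\,\big[1+O(\mu)\big],\qquad T_{\rm ent}=\frac{1}{4\pi l\,C_1(h)},\label{firstlaw}
\end{equation}
with $C_1$ given in closed form by eq.~(\ref{C1}). The temperature is inversely proportional to $l$ for every $h$. For small $h$ it is $\frac{2}{\pi l}[1+\frac{\pi h}{8}+\frac{\pi^2+8}{64}h^2+o(h^2)]$, whose leading term is the value of Ref.~\cite{BNTU}.

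At $h=0$, the positivity of relative entropy in the boundary theory requires $T_{\rm ent}\Delta S_A\le\Delta E_A$ at any mass~\cite{BCHM}. For $h\ne0$ no boundary theory is known, so the question has to be decided in the bulk. The inequality is equivalent to ${\cal R}\le C_1\mu$. We therefore apply eq.~(\ref{upper}), at finite mass, to the function
\begin{equation}
U=D_0+\lambda\,\sigma(\theta),
\end{equation}
which vanishes on the axis and satisfies $(U-D_0)(l,\delta)\to C_1\mu$.

Let $m\equiv Mz^3=\lambda s^3\in[0,1]$ and $y\equiv6\sigma/(cV)\ge0$. From eq.~(\ref{sigma}),
\begin{equation}
rU_\rho=sW+\tfrac12\lambda Vc^2(y+s^2),\qquad rU_z=-cW+\tfrac12\lambda Vsc\,(y-c^2).
\end{equation}
The terms linear in $\lambda$ cancel in $|\nabla U|^2-w^2$, and we are left with the identity
\begin{equation}
r^2\big(|\nabla U|^2-w^2\big)=\frac{\lambda^2V^2c^2}{4}\left[B+fs^2(y-c^2)^2\right],\qquad B\equiv c^2(y+s^2)^2+4s^2(y-c^2).\label{defect}
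\end{equation}
The gradient lines obey
\begin{align}
r\frac{dr}{d\tau}&=3\lambda\sigma(1-ms^2)+mscW\left(1+\tfrac12mc^2\right)\ge0,\nonumber\\
r^2\frac{d\theta}{d\tau}&=-W\nu,\qquad\nu\equiv1-\tfrac12mc^2+\tfrac12m^2c^2(y-c^2)\ge s^2.
\end{align}
They cannot cross the horizon, since $dz/d\tau=fU_z$. We may thus use $\theta$ as a parameter, and
\begin{equation}
0\le-\frac{d\log r}{d\theta}\le\lambda\left(\frac{3\sigma}{V}+\frac32\right).
\end{equation}
Since $\sigma/V$ is bounded, the line through $(l,\delta)$ reaches the axis. Along it, $\lambda(\theta)$ is nonincreasing, and it is bounded away from zero uniformly as $\delta\to0$. Dropping the nonnegative term with $f$ in eq.~(\ref{defect}), we obtain from eq.~(\ref{upper})
\begin{equation}
D_M(l,\delta)\le U(l,\delta)-\frac I8,\qquad I\equiv\int_\epsilon^{\theta_h}\lambda^2\,\frac{Vs^2c^2B}{\nu}\,d\theta.\label{I}
\end{equation}
It suffices to bound $I$ below by a positive constant for small $\epsilon$. We note that $B$ is convex and increasing in $y\ge0$. At $y=\frac34c^2$ it has the value $\frac12c^4+\frac1{16}c^6$ and the slope $4-2c^2-\frac12c^4$.

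For $h\le0$, the ratio $V/c=\sqrt{1-h\tan\theta}$ is nondecreasing in $\theta$. Eq.~(\ref{sigma}) then gives $\sigma\ge Vc^3/8$, that is, $y\ge\frac34c^2$. Hence $B\ge\frac12c^4$, and $I$ has the required bound.

For $0<h\le1/10$, $B$ is negative near the axis, and we have to weigh the two signs against each other. The ratio $V/c$ now decreases, so $y\le\frac34c^2$ and $s^2\le\nu\le1$. We extend $V$ by zero beyond $\theta_h$. From $\sqrt{1-v}\ge1-\frac v2-\frac{v^2}{2}$ on $[0,1]$, we get $c-\frac h2-\frac{h^2}{2c}\le V\le c$ on $(0,\pi/2)$. Inserting this into eq.~(\ref{sigma}) gives
\begin{equation}
y\ge\frac{6\sigma}{c^2}\ge\frac34c^2-\frac12hc-\frac34h^2.
\end{equation}
By the convexity of $B$, and because $c(2-c^2)<11/10$,
\begin{equation}
B\ge\frac{c^4}{2}-hc(2-c^2)-3h^2\ge P\equiv\frac{c^4-c_*^4}{2},\qquad c_*^4\equiv\frac7{25}.
\end{equation}
Let $\theta_*$, $s_*$ and $\lambda_*$ be the values at $c=c_*$, and note that $s_*>2/3$. For $\theta\le\theta_*$ we have $P\ge0$, $\lambda\ge\lambda_*$, $\nu\le1$ and $V\ge\frac9{10}c$. For $\theta\ge\theta_*$ we have $P\le0$, $\lambda\le\lambda_*$, $\nu\ge s^2$ and $V\le c$. Therefore,
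\begin{equation}
\frac{I}{\lambda_*^2}\ge\frac9{10}\int_\epsilon^{\theta_*}s^2c^3P\,d\theta-\int_{\theta_*}^{\pi/2}c^3|P|\,d\theta.
\end{equation}
The two integrals we need are
\begin{equation}
\int_0^{\pi/2}s^2c^3P\,d\theta=\frac8{315}-\frac7{375},\qquad\int_{\theta_*}^{\pi/2}sc^3|P|\,d\theta=\frac{c_*^8}{16}=\frac{49}{10^4}.
\end{equation}
Using $s>2/3$ on $[\theta_*,\pi/2]$, we find for small $\epsilon$ that
\begin{equation}
\frac{I}{\lambda_*^2}\ge\frac9{10}\left(\frac8{315}-\frac7{375}+\frac23\cdot\frac{49}{10^4}\right)-\frac32\cdot\frac{49}{10^4}-O(\epsilon^3)>10^{-3}.
\end{equation}

We may now let $\delta\to0$ in eq.~(\ref{I}). Since ${\cal R}$ is nondecreasing in $\mu$ and $C_1>0$, we also have ${\cal R}>0$. As a result,
\begin{equation}
0<T_{\rm ent}\,\Delta S_A<\Delta E_A\qquad\text{for all } M>0,\ l>0 \text{ and } -\infty<h\le\frac1{10}.\label{bound}
\end{equation}

Some restriction on $h$ is necessary. For $h\to+\infty$, put $\theta=v/h$. Then $V\to\sqrt{1-v}$ and $p_1=O(h^{-2})$, so eqs.~(\ref{u12}) and (\ref{Rseries}) give
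\begin{equation}
h^5C_2(h)\to\frac38\int_0^1v^4\sqrt{1-v}\,dv>0.
\end{equation}
For large positive $h$, the upper inequality in eq.~(\ref{bound}) is thus reversed at small mass. In that regime $\Delta E_A/T_{\rm ent}-\Delta S_A$ cannot be a relative entropy. In the regime $|h|\ll1$ for which the model was proposed, it has the sign of a relative entropy at every temperature.

\section{Summary}

In this paper, we have extended the first order result~(\ref{old}) to all orders in the noncommutative parameter, working throughout with the global minimum of the area. The logarithmic divergence is exact at any mass. The finite part in the pure AdS spacetime is given by eqs.~(\ref{Fint}) and (\ref{Fseries}), and it is not analytic at $h=0$. For the black hole, small disks are described by the convergent series~(\ref{Rseries}). Large disks are described by eq.~(\ref{large}), where the leading noncommutative correction grows linearly with the radius. The first law holds with a finite temperature that is known exactly in $h$, and it extends to an inequality at all masses for $h\le1/10$.

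These are statements about areas in the metric~(\ref{metric}). Their reading as entropies assumes the RT formula for this background, and for $h>0$ they refer to surfaces in the spacelike part of the time slice. We have no closed form for ${\cal R}$ at intermediate $\mu$, and the value $1/10$ is sufficient but not claimed to be optimal. It would be interesting to find the largest $h$ for which eq.~(\ref{bound}) holds, and to see whether this value has a meaning in a boundary theory.

\end{document}
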